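\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\d{{\partial}}
\def\e{\varepsilon}
\def\O{\mathcal O}
\def\ta{\widetilde a_0^h}
\def\tr{\widetilde\rho}
\def\eik{\phi_{\rm e}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{hyp}{Assumptions}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp instability thresholds]{Sharp instability thresholds for
semi-classical Schr\"odinger equations}
\author{Claude}
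\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small a perturbation of a WKB datum can be and still
separate two solutions of a semi-classical nonlinear Schr\"odinger equation
in a vanishing time. In the defocusing case, the threshold is exactly the
semi-classical parameter $h$. This is proved in the energy space, for a class
of nonlinearities containing all positive powers, provided that the limiting
Euler flow is regular. We also justify the leading order WKB approximation in
this setting. If a smooth nonlinearity is focusing at a single nonzero value
of the initial density, perturbations smaller than any power of $h$ suffice.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $u^h$ solve, on $\R^n$,
\begin{equation*}
ih\d_t u^h+\frac{h^2}{2}\Delta u^h=\pm|u^h|^{2\sigma}u^h\quad;\quad
u^h(0,x)=a_0(x),
\end{equation*}
and take $a_0(x)=e^{-|x|^2}$ to fix ideas. With the sign $+$ and any real
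$\sigma>0$, let $v^h$ be the solution issued from $(1+\delta^h)a_0$. We show
that if $\delta^h$ and $t^h=h/\delta^h$ both go to zero with $h$, however
slowly, then
\begin{equation*}
\lim_{h\to0}\|u^h(t^h)-v^h(t^h)\|_{L^2}
=\big\|a_0\big(e^{-2i\sigma a_0^{2\sigma}}-1\big)\big\|_{L^2}>0.
\end{equation*}
If $\delta^h/h\to0$, the two solutions stay close on a fixed time interval.
With the sign $-$ and $\sigma$ an integer, a perturbation of size $h^N$ is
enough to separate them, for any $N$.

Instabilities of this kind originate in the work of G.~Lebeau \cite{Le} on
wave equations, and were obtained for Schr\"odinger equations in
\cite{CCT,BZ}, with logarithmically small perturbations. Our starting point
is the theorem of R.~Carles \cite[Theorem~1.2]{Ca1}. It reaches perturbations
of size $\delta^h\gg h^{1-1/N}$, measured in every Sobolev space, for smooth
defocusing nonlinearities which are cubic at the origin, with a possible
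isotropic harmonic potential.

Our general framework is the following. The functions $u^h$ and $v^h$ solve
\begin{equation}\label{eq:nls}
ih\d_t w+\frac{h^2}{2}\Delta w=V(x)w+f(|w|^2)w,\qquad x\in\R^n,\ n\ge1,
\end{equation}
with respective data
\begin{equation}\label{eq:data}
u^h_{\mid t=0}=a_0e^{i\phi_0/h}\quad;\quad v^h_{\mid t=0}=\ta e^{i\phi_0/h}.
\end{equation}
Throughout, $f$, $V$ and $\phi_0$ are real-valued, and $V,\phi_0$ are smooth,
with all their derivatives of order at least two bounded. We set
$\rho_0=|a_0|^2$ and $\Sigma=\{w\in H^1:\ xw\in L^2\}$.

\begin{hyp}[Defocusing case]\leavevmode
\begin{itemize}
\item[(H1)] $f\in C([0,\infty[)\cap C^2(]0,\infty[)$ and $f(0)=0$. For some
$K\ge2$ and all $y>0$, we have $f'(y)>0$ and $y|f''(y)|\le Kf'(y)$.
\item[(H2)] $a_0\in\Sigma$, and the Euler system
\begin{equation}\label{eq:euler}
\begin{aligned}
\d_t\phi+\tfrac12|\nabla\phi|^2+V+f(\rho)&=0\quad;\quad\phi_{\mid t=0}=\phi_0,\\
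\d_t\rho+\DIV(\rho\nabla\phi)&=0\quad;\quad\rho_{\mid t=0}=\rho_0,
\end{aligned}
\end{equation}
has a \emph{regular} solution on $[0,T]$. This means that
$\phi\in C^2([0,T]\times\R^n)$, that $\nabla^2\phi$ and $\nabla^3\phi$ are
continuous and bounded, that $\rho\to0$ as $|x|\to\infty$ uniformly in $t$,
and that
\begin{equation}\label{eq:vac}
f'(\rho)|\nabla\rho|^2\le C\rho\quad\text{on }
\Omega:=\{(t,x)\in[0,T]\times\R^n:\ \rho(t,x)>0\}.
\end{equation}
\end{itemize}
\end{hyp}

\begin{rema}\label{rem:H2}
All the powers $f(y)=y^\sigma$, $\sigma>0$, satisfy (H1). Let
$a_0\in\Sigma$, and let $\ell>n/2+2$ be an integer. We check in
Appendix~\ref{sec:euler} that (H2) holds for some $T>0$ in each of these
cases:
\begin{itemize}
\item[(a)] $f$ is smooth with $f'>0$ on $[0,\infty[$, and $a_0\in H^\ell$.
\item[(b)] $f(y)=y^\sigma$, and $|a_0|^\sigma=|\alpha_0|$ for some
$\alpha_0\in H^\ell$.
\end{itemize}
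\end{rema}

Equation \eqref{eq:nls} may be energy super-critical. Under (H1), a
\emph{solution} is any weak solution obtained by truncating $f$ as in
Section~\ref{sec:prelim}. Such solutions exist for all finite energy data.
They agree with the usual solution whenever the latter is bounded, or unique
in the energy class.

\begin{nota}
For positive quantities, $\alpha^h\ll\gamma^h$ means that
$\alpha^h/\gamma^h\to0$ as $h\to0$. The parameter $h$ may be restricted to a
sequence. We put $\Omega_0=\{\rho_0>0\}$.
\end{nota}

What matters is the size of the perturbation of the \emph{modulus}.

\begin{defin}\label{def:pert}
Let $h\le\delta^h\ll1$, $\ta\in\Sigma$ and
$\beta^h=(|\ta|-|a_0|)/\delta^h$. We call $\ta$ a perturbation of order
$\delta^h$ with profile $\beta$ if, as $h\to0$,
\begin{gather}
\|\ta-a_0\|_{L^2}+\frac{h}{\delta^h}\|\nabla(\ta-a_0)\|_{L^2}\to0,
\label{eq:P1}\\
\int_{\R^n}\Big(f(\rho_0)|\beta^h-\beta|^2
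+f\big(|\delta^h\beta^h|^2\big)|\beta^h|^2\Big)dx\to0.\label{eq:P2}
\end{gather}
We then set $q_0=2f'(\rho_0)|a_0|\beta$ on $\Omega_0$, and $q_0=0$ elsewhere.
\end{defin}

\begin{theo}\label{theo:defoc}
Assume {\rm(H1)} and {\rm(H2)}. Let $h\ll\delta^h\ll1$, and let $\ta$ be a
perturbation of order $\delta^h$ with $q_0\not\equiv0$.

\noindent$1.$ For every $L>0$,
\begin{equation*}
\sup_{0\le t\le Lh/\delta^h}
\big\|v^h(t)-e^{-it\delta^hq_0/h}u^h(t)\big\|_{L^2}\to0.
\end{equation*}
For $\tau>0$ and $t^h=\tau h/\delta^h\ll1$, we have
\begin{equation*}
\|u^h(t^h)-v^h(t^h)\|_{L^2}\to d(\tau):=\|a_0(e^{-i\tau q_0}-1)\|_{L^2},
\end{equation*}
and $d(\tau)>0$ outside a discrete set.

\noindent$2.$ The separation persists up to time $T$: for every interval
$I\subset[0,T]$ of positive length,
\begin{equation*}
\liminf_{h\to0}\int_I\|u^h(t)-v^h(t)\|_{L^2}^2\,dt>0.
\end{equation*}

\noindent$3.$ Suppose also that $z\mapsto f(|z|^2)$ is $C^2$ on $\mathbb C$,
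that $a_0\in W^{1,\infty}$, and that $(\ta-a_0)/\delta^h$ is bounded in
$H^1\cap W^{1,\infty}$. Then there are $T_0,c,C>0$ such that, uniformly for
$t\in[0,T_0]$,
\begin{equation*}
c\min\Big(1,\frac{t\delta^h}{h}\Big)-o(1)\le\|u^h(t)-v^h(t)\|_{L^2}
\le C\min\Big(1,\frac{t\delta^h}{h}\Big)+o(1).
\end{equation*}
\end{theo}

\begin{ex}\label{ex:1}
Let $\ta=a_0+\delta^hb^h$, where $b^h\in\Sigma$ is bounded in
$H^1\cap L^\infty$ and converges to $b$ in $L^2_{\rm loc}$. Since
$|\beta^h|\le|b^h|$ and $f(\rho_0)$ vanishes at infinity,
Definition~\ref{def:pert} applies, with
$q_0=2f'(\rho_0)\RE(\overline{a_0}b)$. When $f(y)=y^\sigma$, one may replace
$L^\infty$ by $L^{2\sigma+2}$.
\end{ex}

\begin{ex}
Let $\ta=(1+i\eta^hb)a_0$, with $b\in W^{1,\infty}$ real-valued and
$ba_0\not\equiv0$. Here $\RE(\overline{a_0}(\ta-a_0))\equiv0$, but the theorem
applies with $\delta^h=(\eta^h)^2$ and $\beta=|a_0|b^2/2$, in the whole range
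$\sqrt h\ll\eta^h\ll1$.
\end{ex}

\begin{rema}
Theorem~\ref{theo:defoc} contains \cite[Theorem~1.2]{Ca1}. The solutions
considered there are uniformly bounded on a fixed time interval
\cite[Section~4]{Ca1}, so we may alter $f$ at large values to get (H1), and
Remark~\ref{rem:H2}(a) gives (H2). The hypothesis of \cite{Ca1} on $\ta$,
which involves a $\limsup$, provides a sequence $h\to0$ along which
Example~\ref{ex:1} applies with $q_0\not\equiv0$. The assumptions of the third
point hold as well.
\end{rema}

The condition $\delta^h\gg h$ cannot be weakened. This follows from the
description of the wave function at leading order.

\begin{prop}\label{prop:lim}
Assume {\rm(H1)} and {\rm(H2)}, and let $\ta$ be a perturbation of order
$\delta^h=h$. Then
\begin{equation*}
\sup_{0\le t\le T}\big\|v^h(t)-a(t)e^{i\psi(t)}e^{i\phi(t)/h}\big\|_{L^2}\to0,
\end{equation*}
where $a$ and $\psi$, given by \eqref{eq:apsi}, depend on $\ta$ only through
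$q_0$. In particular, $\|u^h-v^h\|_{L^\infty([0,t^h];L^2)}\to0$ for any
$t^h\ll1$, and this holds with $t^h=T$ if $q_0\equiv0$.
\end{prop}

The case $q_0\equiv0$ includes $\ta=a_0+\eta^hb$ with $\eta^h\ll h$ and
$b\in\Sigma\cap L^\infty$. It also includes $\ta=a_0e^{i\eta^hb}$ with
$b\in W^{1,\infty}$ real-valued and \emph{any} $\eta^h\ll1$, so a condition on
the modulus is unavoidable in Theorem~\ref{theo:defoc}.

When $f'$ takes a negative value, no power of $h$ is a threshold.

\begin{theo}\label{theo:foc}
Let $f\in C^\infty([0,\infty[)$ and $a_0\in\mathcal S(\R^n)$. Suppose that
$f'(y_0)<0$ for some $0<y_0\le\|a_0\|_{L^\infty}^2$. There exist $c,C_*>0$
with the following property. For every integer $N\ge1$ and all sufficiently
small $h$, there is $\ta\in a_0+C_c^\infty(\R^n)$ with
\begin{equation*}
\|\ta-a_0\|_{H^N}\le h^N,
\end{equation*}
such that $u^h$ and $v^h$ exist and are uniformly bounded up to time
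$t^h=C_*Nh|\ln h|$, and
\begin{equation*}
\|u^h(t^h)-v^h(t^h)\|_{L^2}\ge
\big\|\,|u^h(t^h)|-|v^h(t^h)|\,\big\|_{L^2}\ge c.
\end{equation*}
\end{theo}

\begin{rema}
As $c$ does not depend on $N$, we may let $N$ grow slowly as $h\to0$. This
gives a perturbation which is $\O(h^\infty)$ in every Sobolev space, with
$t^h\ll1$. The order of $t^h$ is optimal, because the $L^2$ distance between
uniformly bounded solutions grows at most like $e^{Ct/h}$. Here the densities
separate, whereas in Theorem~\ref{theo:defoc} only the phases do.
\end{rema}

Let us situate these results among those obtained since \cite{Ca1}. The proof
in \cite{Ca1} rests on the WKB analysis of E.~Grenier \cite{Gr1}. That
analysis was extended to sub-quadratic potentials and phases by Carles
\cite{Ca2}, and to integer powers in dimension $n\le3$ by T.~Alazard and
Carles \cite{AC1}. D.~Chiron and F.~Rousset \cite{CR} treated, in any
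dimension, smooth $f$ which are not flat at the origin and satisfy $f'>0$ on
$]0,\infty[$. The inequality in (H1) appears in their energy estimate. For
smooth $f$ and smooth data, these works give Proposition~\ref{prop:lim} in
stronger norms, and one can expect their methods to remove the loss $h^{-1/N}$
too. However, they need a smooth nonlinearity and data with many derivatives.
To our knowledge, Theorem~\ref{theo:defoc} and Proposition~\ref{prop:lim} are
the first results of this type which allow every real power in the presence of
vacuum, or perturbations in the energy space. They rely on the modulated energy
of Y.~Brenier \cite{Br}, used for Schr\"odinger equations in
\cite{LZ,AC2,AC1}. The additional step is to identify the limit of the
\emph{rescaled} modulated energy, which gives access to the phase.

For analytic data, WKB analysis holds on a fixed time interval regardless of
the sign of $f'$ \cite{Ge,Th}; see \cite{Fe} for the logarithmic case.
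Theorem~\ref{theo:foc} applies to analytic data as well. Its mechanism is the
classical modulational instability, and the use of accurate approximate
solutions follows Grenier \cite{Gr2}. The amplification of polynomially small
perturbations of WKB solutions was studied for hyperbolic systems by Y.~Lu and
B.~Texier \cite{LT}. The specific point here is to reach a fixed distance in
$L^2$ although the growth rate varies with $x$.

We do not treat the case where $f'\ge0$ vanishes at a positive density. Note
also that for non-integer powers, (H2) restricts the way $a_0$ may vanish.

Section~\ref{sec:wkb} develops WKB analysis in the energy space, and
Section~\ref{sec:formal} describes the two instability mechanisms informally.
Theorem~\ref{theo:defoc}, Proposition~\ref{prop:lim} and
Theorem~\ref{theo:foc} are proved in Sections~\ref{sec:defoc}, \ref{sec:lim}
and~\ref{sec:foc}. Two appendices deal with the Cauchy problems for
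\eqref{eq:nls} and \eqref{eq:euler}.

\section{WKB methods in the energy space}\label{sec:wkb}

In this section (H1) and (H2) hold, and $\ta$ is a perturbation of order
$\delta=\delta^h$, with either $\delta=h$ or $\delta\gg h$. Write
$D_t=\d_t+\nabla\phi\cdot\nabla$. Let $X_t$ be the flow of $\nabla\phi$, and
$J_t=\det\nabla X_t$. Then $J_t^{\pm1}$ is bounded and
$\rho(t,X_t(y))=\rho_0(y)/J_t(y)$. By \eqref{eq:euler}, $f(\rho)$ is $C^1$, so
$\rho$ is continuous, and $C^1$ on $\Omega$. Compact subsets of $\Omega$ are
allowed to meet $\{t=0\}$ and $\{t=T\}$.

\subsection{Preliminaries}\label{sec:prelim}

For $\Lambda\ge1$, define $f_\Lambda$ by $f_\Lambda=f$ on $[0,\Lambda]$ and
$f_\Lambda'(y)=f'(\Lambda)\Lambda^2/y^2$ for $y\ge\Lambda$. Then
$\ln f_\Lambda'$ is a $K$-Lipschitz function of $\ln y$. Hence, with $C$
depending only on $K$,
\begin{equation}\label{eq:doubling}
f_\Lambda(2y)\le Cf_\Lambda(y)\quad;\quad
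yf_\Lambda'(y)\le Cf_\Lambda(y)\quad;\quad f_\Lambda(y)\le Cf(y).
\end{equation}
With $f_\Lambda$ in place of $f$, \eqref{eq:nls} has a unique global solution
in $C(\R;\Sigma)$ for data in $\Sigma$. A \emph{solution} of \eqref{eq:nls} is,
for fixed $h$, a limit of these in $C([0,T];L^2)$ along a sequence
$\Lambda\to\infty$; see Appendix~\ref{sec:cauchy}.

Changing $u^h$ and $v^h$ by $\O(h)$ in $C([0,T];L^2)$ does not affect
Theorem~\ref{theo:defoc} or Proposition~\ref{prop:lim}. So we assume that each
of them solves a truncated equation, with $\Lambda\to\infty$ as $h\to0$. We
drop the index $\Lambda$, and all constants are uniform in $\Lambda$.

Set $F(y)=\int_0^yf$ and $P(y)=yf(y)-F(y)$, so that $P'(y)=yf'(y)$. Let
\begin{equation*}
F(y|z)=F(y)-F(z)-F'(z)(y-z)\quad;\quad
\Gamma(y,z)=\operatorname{sgn}(y-z)\sqrt{2F(y|z)},
\end{equation*}
and define $P(y|z)$ in the same way as $F(y|z)$.

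\begin{lem}\label{lem:elem}
For all $y,z\ge0$,
\begin{equation}\label{eq:elem1}
|P(y|z)|\le CF(y|z)\quad;\quad
F(y|z)\le Cf\big(\max(y,z)\big)(\sqrt y-\sqrt z)^2.
\end{equation}
For $z$ in a compact subset of $]0,\infty[$, $y\ge0$ and $\Gamma=\Gamma(y,z)$,
\begin{equation}\label{eq:elem2}
(\sqrt y-\sqrt z)^2+\Big|y-z-\frac{\Gamma}{\sqrt{f'(z)}}\Big|
+\sqrt y\,\Big|f(y)-f(z)-\sqrt{f'(z)}\,\Gamma\Big|\le C\Gamma^2.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from $|P''|\le(K+1)F''$. For the second, let
$M=\max(y,z)$ and use $F(y|z)\le(y-z)(f(y)-f(z))$. If $\min(y,z)\le M/4$, the
right hand side is at most $Mf(M)\le4f(M)(\sqrt y-\sqrt z)^2$. Otherwise it is
at most $C(y-z)^2f(M)/M$ by \eqref{eq:doubling}, which also suffices.

For $y\le4z$, \eqref{eq:elem2} follows from Taylor's formula near $y=z$, and
from compactness elsewhere. For $y\ge4z$, we have
$f(z)/f(y/2)\le f(z)/f(2z)\le1-c$, so
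\begin{equation*}
F(y|z)\ge\frac y2\big(f(y/2)-f(z)\big)\ge c'yf(y).
\end{equation*}
Thus $1+y+yf(y)\le C\Gamma^2$, and this controls each term in
\eqref{eq:elem2}.
\end{proof}

\subsection{Modulated energy}

Introduce
\begin{equation*}
A=v^he^{-i\phi/h},\quad\rho^h=|A|^2,\quad j=h\IM(\overline A\nabla A),\quad
\Pi=h^2\RE(\nabla A\otimes\nabla\overline A).
\end{equation*}
From \eqref{eq:nls}, \eqref{eq:euler} and the local conservation laws
\eqref{eq:local}, we get
\begin{gather}
D_tA+\frac12A\Delta\phi-\frac{ih}2\Delta A
=-\frac ih\big(f(\rho^h)-f(\rho)\big)A,\label{eq:A}\\
D_t\rho^h+\rho^h\Delta\phi+\DIV j=0,\label{eq:mass}\\
D_tj+j\Delta\phi+(\nabla^2\phi)j+\nabla P(\rho^h)-\rho^h\nabla f(\rho)
=\frac{h^2}4\nabla\Delta\rho^h-\DIV\Pi.\label{eq:mom}
\end{gather}
Note that $\nabla f(\rho)$ is bounded, by \eqref{eq:vac} and
\eqref{eq:doubling}. So $\tr=\rho$ is allowed in the next lemma.

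\begin{lem}\label{lem:mod}
Let $\tr\ge0$ be a bounded, integrable solution of
$D_t\tr+\tr\Delta\phi=0$, with $\nabla f(\tr)$ bounded. Set
$g=f(\tr)-f(\rho)$ and
\begin{equation*}
H_{\tr}(t)=\int\Big(\frac{h^2}2|\nabla A|^2+F(\rho^h|\tr)\Big)dx.
\end{equation*}
Then
\begin{equation}\label{eq:dH}
H_{\tr}'=-\int\Big(\Pi:\nabla^2\phi+P(\rho^h|\tr)\Delta\phi
+\frac{h^2}4\nabla\rho^h\cdot\nabla\Delta\phi+j\cdot\nabla g\Big)dx,
\end{equation}
and for $0\le t\le T$,
\begin{equation}\label{eq:H}
H_{\tr}(t)^{1/2}\le C\Big(H_{\tr}(0)^{1/2}+ht
+t\|\nabla g\|_{L^\infty_{t,x}}\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $E$ be the conserved energy of $v^h$, and
$\Theta=\frac12|\nabla\phi|^2+V+f(\tr)$. Then
\begin{equation*}
H_{\tr}=E-\int j\cdot\nabla\phi-\int\rho^h\Theta+\int P(\tr).
\end{equation*}
Test \eqref{eq:mom} against $\nabla\phi$ and \eqref{eq:mass} against $\Theta$.
A cut-off at infinity can be removed because $v^h\in C([0,T];\Sigma)$. Using
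$D_t\nabla\phi=-\nabla(V+f(\rho))$ and $D_tf(\tr)=-P'(\tr)\Delta\phi$, we find
\begin{align*}
\frac d{dt}\int j\cdot\nabla\phi&=\int\Big(j\cdot\nabla(g-\Theta)
+\rho^h\nabla\phi\cdot\nabla f(\rho)+P(\rho^h)\Delta\phi\\
&\qquad\qquad+\Pi:\nabla^2\phi
+\frac{h^2}4\nabla\rho^h\cdot\nabla\Delta\phi\Big),\\
\frac d{dt}\int\rho^h\Theta&=\int\Big(j\cdot\nabla\Theta
-\rho^h\nabla\phi\cdot\nabla f(\rho)-\rho^hP'(\tr)\Delta\phi\Big),\\
\frac d{dt}\int P(\tr)&=\int\big(P(\tr)-\tr P'(\tr)\big)\Delta\phi.
\end{align*}
This gives \eqref{eq:dH}. By \eqref{eq:elem1} and the conservation of mass,
$H_{\tr}'\le CH_{\tr}+C(h+\|\nabla g\|_{L^\infty})H_{\tr}^{1/2}$, whence
\eqref{eq:H}.
\end{proof}

\subsection{The linearized Euler system}

The fluctuations of the density and of the current will solve, in $\Omega$,
\begin{equation}\label{eq:lin}
\begin{aligned}
D_tr+r\Delta\phi+\DIV m&=0,\\
D_tm+m\Delta\phi+(\nabla^2\phi)m+\rho\nabla\big(f'(\rho)r\big)&=0.
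\end{aligned}
\end{equation}
To a real distributional solution, associate
$(R,Y)=(\sqrt{f'(\rho)}\,r,m/\sqrt\rho)$, extended by zero outside $\Omega$.
We say that it has \emph{finite energy} if $(R,Y)$ is weakly continuous from
$[0,T]$ to $L^2(\R^n)$. No condition is imposed at the boundary of $\Omega$.
Let $p=P''(\rho)/f'(\rho)$ on $\Omega$ and $p=0$ elsewhere, so $|p|\le K+1$.

\begin{lem}\label{lem:lin}
For a finite energy solution,
$\mathcal E=\frac12(\|R\|_{L^2}^2+\|Y\|_{L^2}^2)$ satisfies
\begin{equation}\label{eq:dE}
\mathcal E(t)=\mathcal E(0)-\int_0^t\!\!\int
\Big((Y\otimes Y):\nabla^2\phi+\frac p2R^2\Delta\phi\Big).
\end{equation}
Hence $(R,Y)\in C([0,T];L^2)$ and
$e^{-Ct}\mathcal E(0)\le\mathcal E(t)\le e^{Ct}\mathcal E(0)$. In particular,
the solution is determined by its initial value.
\end{lem}

\begin{proof}
Let $\mathsf e=\frac12(R^2+|Y|^2)$. Multiplying \eqref{eq:lin} by
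$(f'(\rho)r,m/\rho)$ gives
\begin{equation*}
D_t\mathsf e+\mathsf e\Delta\phi+\DIV\big(\sqrt{\rho f'(\rho)}\,RY\big)
=-(Y\otimes Y):\nabla^2\phi-\frac p2R^2\Delta\phi.
\end{equation*}
To justify this, mollify in $x$ and use Friedrichs' lemma \cite{Fr}: the
commutator of a mollifier with a first order operator with $C^1$ coefficients
tends to zero strongly on $L^2_{\rm loc}$. The identity may then be tested
against any $\chi\in C_c^1(\Omega)$, between times $0$ and $t$.

Take $\chi=\chi_0(\rho/\eta)$, with $\chi_0$ smooth, equal to $0$ on $[0,1]$
and to $1$ on $[2,\infty[$. The derivatives of $\chi$ are supported in
$\{\eta\le\rho\le2\eta\}$. By \eqref{eq:euler} and \eqref{eq:vac},
\begin{equation*}
|D_t\chi|+\sqrt{\rho f'(\rho)}\,|\nabla\chi|\le C,
\end{equation*}
uniformly in $\eta$. The terms containing these derivatives are thus bounded
by $C\iint_{\{\eta\le\rho\le2\eta\}}\mathsf e$, which goes to zero with
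$\eta$. This proves \eqref{eq:dE}. Weak continuity and continuity of the norm
give strong continuity, and Gronwall's lemma gives the bounds.
\end{proof}

\subsection{Justification of the linearization}

Let $\omega^h=A/|A|$, with $\omega^h=1$ where $A=0$, and
\begin{equation*}
r^h=\frac{\rho^h-\rho}\delta,\quad m^h=\frac j\delta,\quad
R^h=\frac{\Gamma(\rho^h,\rho)}\delta,\quad
Y^h=-i\frac h\delta\,\overline{\omega^h}\,\nabla A.
\end{equation*}
Then $m^h=|A|\RE Y^h$, $\Pi=\delta^2\RE(Y^h\otimes\overline{Y^h})$, and
$H_\rho=\frac{\delta^2}2(\|R^h\|_{L^2}^2+\|Y^h\|_{L^2}^2)$.

\begin{prop}\label{prop:fluct}
Let $m_0=\IM(\overline{a_0}\nabla a_0)$ if $\delta=h$, and $m_0=0$ if
$\delta\gg h$. System \eqref{eq:lin} has a unique finite energy solution with
data $(2|a_0|\beta,m_0)$. The pair $(R^h,Y^h)$ is bounded in
$L^\infty([0,T];L^2)$, and uniformly for $t\in[0,T]$:
\begin{itemize}
\item[(i)] $|A|\to\sqrt\rho$ in $L^2$.
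\item[(ii)] $\mathbf 1_\Omega(R^h,\RE Y^h)\to(R,Y)$ weakly in $L^2$.
\item[(iii)] If $\delta\gg h$, then $(R^h,Y^h)\to(R,Y)$ strongly in $L^2$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Bounds.} By \eqref{eq:elem1} and \eqref{eq:doubling},
\begin{equation*}
|R^h(0)|^2\le C\big(f(\rho_0)+f(|\delta\beta^h|^2)\big)|\beta^h|^2.
\end{equation*}
By \eqref{eq:P2}, the right hand side converges in $L^1$ to a function which
vanishes outside $\Omega_0$, and $\beta^h\to\beta$ locally in measure on
$\Omega_0$. Dominated convergence yields
\begin{equation*}
R^h(0)\to2\sqrt{\rho_0f'(\rho_0)}\,\beta\,\mathbf 1_{\Omega_0}
\quad\text{in }L^2.
\end{equation*}
By \eqref{eq:P1}, $m^h(0)\to m_0$ in $L^1$, and $\|Y^h(0)\|_{L^2}$ is bounded;
it goes to zero if $\delta\gg h$. Now \eqref{eq:H} gives
$H_\rho\le C\delta^2$, which is the bound on $(R^h,Y^h)$.

On each compact subset of $\Omega$, \eqref{eq:elem2} shows that
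$|A|=\sqrt\rho+\O(\delta)$ in $L^2_x$, and that in $L^1_x$,
\begin{equation}\label{eq:approx}
\begin{gathered}
r^h=\frac{R^h}{\sqrt{f'(\rho)}}+\O(\delta)\quad;\quad
m^h=\sqrt\rho\,\RE Y^h+\O(\delta),\\
\frac{f(\rho^h)-f(\rho)}\delta A=\sqrt{f'(\rho)}\,R^hA+\O(\delta),
\end{gathered}
\end{equation}
uniformly in time. Moreover $\int\rho^h\to\int\rho$ by the conservation of
mass, and $\sup_t\int_{\{\rho<\eta\}}\rho\,dx\to0$ as $\eta\to0$. This proves
(i).

\emph{Weak convergence.} In $\Omega$,
\begin{equation*}
\nabla P(\rho^h)-\rho^h\nabla f(\rho)
=\nabla P(\rho^h|\rho)+\rho\nabla\big(f'(\rho)(\rho^h-\rho)\big).
\end{equation*}
So by \eqref{eq:mass} and \eqref{eq:mom}, $(r^h,m^h)$ solves \eqref{eq:lin},
except that the second equation has the source term
\begin{equation}\label{eq:source}
\frac1\delta\Big(\frac{h^2}4\nabla\Delta\rho^h-\DIV\Pi
-\nabla P(\rho^h|\rho)\Big).
\end{equation}
Against a test function, this term is $\O(\delta)$ uniformly in time. Thus for
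$\zeta\in C_c^\infty(\Omega)$, the functions $\int r^h\zeta\,dx$ and
$\int m^h\zeta\,dx$ are uniformly Lipschitz in time.

Since $\rho(t,X_t(y))$ is comparable to $\rho_0(y)$, for any
$\varphi\in L^2(\R^n)$ the function $\mathbf 1_\Omega\varphi$ is a limit in
$C([0,T];L^2)$ of elements of $C_c(\Omega)$. By \eqref{eq:approx}, Ascoli's
theorem and density, any sequence $h\to0$ has a subsequence along which
$\mathbf 1_\Omega(R^h,\RE Y^h)$ converges weakly in $L^2$, uniformly in time.
By \eqref{eq:approx} again, the limit defines a finite energy solution of
\eqref{eq:lin} with the stated data. It is unique by Lemma~\ref{lem:lin}, and
(ii) follows.

\emph{Strong convergence.} Let $\delta\gg h$ and
$\mathcal D^h=\frac12(\|R^h-R\|_{L^2}^2+\|Y^h-Y\|_{L^2}^2)$. We have seen that
$\mathcal D^h(0)\to0$. As $(R,Y)([0,T])$ is compact in $L^2$, (ii) implies
\begin{equation}\label{eq:D}
\mathcal D^h=\delta^{-2}H_\rho-\mathcal E+o(1),\quad\text{uniformly on }[0,T].
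\end{equation}
Write $P(\rho^h|\rho)=p^hF(\rho^h|\rho)$, with $p^h=p$ where $\rho^h=\rho$.
Then $p^h$ is bounded. For each $t$, (i) shows that $p^h\to p$ locally in
measure on $\{\rho(t)>0\}$, so $p^hR\to pR$ in $L^2$. Subtract \eqref{eq:dE}
from \eqref{eq:dH}, where $g=0$:
\begin{align*}
(\delta^{-2}H_\rho-\mathcal E)'={}&
-\int\big(\RE(Y^h\otimes\overline{Y^h})-Y\otimes Y\big):\nabla^2\phi\\
&-\frac12\int\big(p^h(R^h)^2-pR^2\big)\Delta\phi+\O(h/\delta).
\end{align*}
Expand around $(R,Y)$. The terms which are quadratic in $(R^h-R,Y^h-Y)$ are
$\O(\mathcal D^h)$. The others are bounded, and go to zero for each $t$, by
(ii) and the convergence of $p^hR$. Integrating and using \eqref{eq:D}, we
obtain $\mathcal D^h(t)\le C\int_0^t\mathcal D^h+o(1)$, uniformly in $t$.
Gronwall's lemma gives (iii).
\end{proof}

We set $q=f'(\rho)r=\sqrt{f'(\rho)}\,R$ on $\Omega$, so that
$q_{\mid t=0}=q_0$.

\begin{cor}\label{cor:compact}
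If $\delta=h$, then $A$ is bounded in $L^\infty([0,T];H^1)$, and relatively
compact in $C([0,T];L^2)$ along any sequence $h\to0$. This applies in
particular to $B=u^he^{-i\phi/h}$, which corresponds to $\ta=a_0$.
\end{cor}

\begin{proof}
We have $|\nabla A|=|Y^h|$. For $\chi\in C_c^\infty(\Omega)$, \eqref{eq:A} and
\eqref{eq:approx} show that $\d_t(\chi A)$ is bounded in
$L^\infty([0,T];H^{-1}+L^1)$. So $\chi A$ is relatively compact in
$C([0,T];L^2)$, by the theorems of Rellich and Ascoli. By (i), we can choose
$\chi$ so that $\limsup_{h\to0}\sup_t\|(1-\chi)A\|_{L^2}$ is arbitrarily
small.
\end{proof}

\section{Instability: two mechanisms}\label{sec:formal}

This section is formal and is not used in the proofs. Take $V=\phi_0=0$,
freeze the value of $a_0$, and linearize around $a_0e^{-itf(\rho_0)/h}$. A
perturbation with frequency $k/h$ evolves like $e^{\pm\lambda t/h}$, where
\begin{equation*}
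\lambda^2=-\frac{|k|^2}2\Big(\frac{|k|^2}2+2\rho_0f'(\rho_0)\Big).
\end{equation*}

\subsection{Phase drift}
If $f'>0$, the only growth comes from a Jordan block at $k=0$: changing the
modulus by $\delta\beta$ changes the phase by $-t\delta q_0/h$. To prove this,
one does not need to know the phase of $v^h$ up to $o(h)$ beforehand. It is
enough to know the potential $f(\rho^h)-f(\rho)$ in \eqref{eq:A} up to
$o(\delta)$, and Proposition~\ref{prop:fluct} provides exactly that.

\subsection{Exponential growth}
Where $f'(\rho_0)<0$, some $k$ gives a rate $\lambda(x)>0$. A perturbation of
uniform size $h^N$ would first reach size one near the maximum of $\lambda$,
in general on a set of vanishing measure. We take instead the initial size
$e^{-\lambda(x)S}$, with $S$ a multiple of $|\ln h|$. The perturbation then
reaches a fixed size on a whole ball, at the single time $hS$.

\section{Proof of Theorem~\ref{theo:defoc}}\label{sec:defoc}

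Let $\e=h/\delta\ll1$, and note that $|u^h-v^h|=|A-B|$. Multiply \eqref{eq:A}
by $\e$. By \eqref{eq:approx} and Proposition~\ref{prop:fluct}(iii),
\begin{equation}\label{eq:key}
\e\Big(D_tA+\frac12A\Delta\phi-\frac{ih}2\Delta A\Big)=-iqA+o(1)
\end{equation}
in $L^\infty_tL^1_x$, on each compact subset of $\Omega$.

\subsection{Onset of the instability}
Set $\mathcal A^h(\tau)=A(\e\tau)$ for $0\le\tau\le L$. Test \eqref{eq:key}
against $\zeta\in C_c^\infty(\Omega_0)$, and move the space derivatives onto
$\zeta$. Since $R$ is continuous in $L^2$, we get, uniformly in $\tau$,
\begin{equation*}
\frac d{d\tau}\int\mathcal A^h\zeta=-i\int q_0\mathcal A^h\zeta+o(1).
\end{equation*}
Along subsequences, $\mathcal A^h$ therefore converges weakly in
$L^2(\Omega_0)$, uniformly in $\tau$. Any limit satisfies
$\mathcal A(\tau)=a_0-i\int_0^\tau q_0\mathcal A$ in
$L^1_{\rm loc}(\Omega_0)$, so $\mathcal A(\tau)=a_0e^{-i\tau q_0}$. This is a
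continuous curve in $L^2$, and
$\|\mathcal A^h(\tau)\|_{L^2(\R^n)}=\|\ta\|_{L^2}\to\|\mathcal A(\tau)\|_{L^2}$.
Hence the convergence is strong in $L^2(\R^n)$, uniformly in $\tau$.

By Corollary~\ref{cor:compact}, $B(\e\tau)\to a_0$ in the same sense. Both
limits in the first point follow. The zeros of $d$ form a closed subgroup of
$\R$. It is not the whole line since $q_0\not\equiv0$, so it is discrete.

\subsection{Persistence}
Let $\Omega'=\{(t,x)\in\Omega:\ t\in I,\ (R,Y)(t,x)\ne0\}$. Along a
subsequence, $A\to A_*$ weakly in $L^2_{t,x}$ and $\omega^h\to\omega_*$
weakly-$*$ in $L^\infty_{t,x}$. By Proposition~\ref{prop:fluct}(i),
$A_*=\sqrt\rho\,\omega_*$.

The left hand side of \eqref{eq:key} goes to zero as a distribution, so
$RA_*=0$. Likewise $i\omega^hY^h=\e\nabla A$ goes to zero as a distribution.
Since $Y^h\to Y$ strongly, $\omega_*Y=0$. Thus $A_*=0$ on $\Omega'$. As $B$ is
relatively compact in $L^2_{t,x}$, we infer
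$\iint_{\Omega'}A\overline B\to0$, hence
\begin{equation*}
\iint_{\Omega'}|u^h-v^h|^2\to2\iint_{\Omega'}\rho.
\end{equation*}
Since $q_0\not\equiv0$, we have $\mathcal E(0)>0$. By Lemma~\ref{lem:lin},
$\mathcal E(t)>0$ for all $t\in I$, so this limit is positive.

\subsection{Uniform bounds}
Write $\ta=a_0+\delta b^h$ and $\widehat f(z)=f(|z|^2)$. If $b$ is a locally
uniform limit point of $b^h$, then $q_0=D\widehat f(a_0)b$. So $q_0$ is
continuous and $|q_0|\le C|a_0|$. Now $|a_0|$ takes arbitrarily small values on
each component of $\Omega_0$. As $q_0\not\equiv0$, it is non-constant on one of
them. Hence $d(\tau)>0$ for all $\tau>0$, and
$d(\tau)/\tau\to\|a_0q_0\|_{L^2}>0$ as $\tau\to0$.

For any fixed $L$, the first point thus gives both bounds for $t\le L\e$. For
larger times, the upper bound follows from the conservation of mass. It remains
to find $L$ and $T_0$ such that $\|A-B\|_{L^2}\ge c$ on $[L\e,T_0]$.

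Define $a$ and $\widetilde a$ by $a(t,X_t)=J_t^{-1/2}a_0$ and
$\widetilde a(t,X_t)=J_t^{-1/2}\ta$. Since $\nabla^2\phi$ and $\nabla^3\phi$
are bounded, $a$ and $(\widetilde a-a)/\delta$ are bounded in $W^{1,\infty}$.
Apply Lemma~\ref{lem:mod} with $\tr=|\widetilde a|^2$. Then
$g=\widehat f(\widetilde a)-\widehat f(a)$ satisfies $|\nabla g|\le C\delta$,
and $H_{\tr}(0)=\O(h^2)$. So \eqref{eq:H} gives
\begin{equation}\label{eq:grad}
\|m^h(t)\|_{L^1}\le C\e\|\nabla A(t)\|_{L^2}\le C'(\e+t).
\end{equation}
As $q_0$ is not locally constant on $\Omega_0$, there is
$\zeta\in C_c^\infty(\Omega_0;\R^n)$ with $\int q_0\DIV(\rho_0\zeta)=2$. For
$T_0$ small, $[0,T_0]\times\operatorname{supp}\zeta\subset\Omega$. Test the
equation for $m^h$, with its source \eqref{eq:source}, against $\zeta$. By
\eqref{eq:approx}, \eqref{eq:grad} and Proposition~\ref{prop:fluct},
\begin{equation*}
\frac d{dt}\int m^h\cdot\zeta=\int q\DIV(\rho\zeta)+\O(\e+t)+o(1)\ge1
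\end{equation*}
on $[0,T_0]$, if $T_0$ and $h$ are small enough. Thus
$\int m^h(t)\cdot\zeta\ge t-C\e$. On the other hand, $B$ is bounded in $H^1$,
so
\begin{align*}
\int m^h\cdot\zeta&=\e\IM\int\overline{(A-B)}\,\zeta\cdot\nabla A
-\e\IM\int A\DIV(\overline B\zeta)\\
&\le C(\e+t)\|A-B\|_{L^2}+C\e.
\end{align*}
For $t\ge L\e$ with $L$ large, these two inequalities imply
$\|A-B\|_{L^2}\ge c$. Theorem~\ref{theo:defoc} is proved.

\section{Proof of Proposition~\ref{prop:lim}}\label{sec:lim}

Here $\delta=h$. By Corollary~\ref{cor:compact}, it suffices to identify any
limit point $A_*$ of $A$ in $C([0,T];L^2)$. We know that $|A_*|^2=\rho$ and
$A_*(0)=a_0$. In the product $R^hA$, one factor converges weakly and the other
strongly. So \eqref{eq:A} and \eqref{eq:approx} yield
\begin{equation*}
D_tA_*+\frac12A_*\Delta\phi=-iqA_*\quad\text{in }\Omega.
\end{equation*}
The map $(t,y)\mapsto(t,X_t(y))$ is a $C^1$ diffeomorphism from
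$[0,T]\times\Omega_0$ onto $\Omega$. For almost every $y\in\Omega_0$, the
function $\sqrt{J_t(y)}A_*(t,X_t(y))$ thus solves a linear ordinary
differential equation, with the integrable coefficient $-iq(t,X_t(y))$. Hence
$A_*=ae^{i\psi}$, where
\begin{equation}\label{eq:apsi}
a(t,X_t(y))=\frac{a_0(y)}{\sqrt{J_t(y)}}\quad;\quad
\psi(t,X_t(y))=-\int_0^tq(s,X_s(y))\,ds,
\end{equation}
and $\psi=0$ outside $\Omega$. By Proposition~\ref{prop:fluct}, $q$ depends on
the perturbation only through $q_0$. The same result holds for $u^h$, with
$q_0\equiv0$. The two limits are continuous in $L^2$ and equal $a_0$ at $t=0$,
which gives the last assertion.

\section{Proof of Theorem~\ref{theo:foc}}\label{sec:foc}

This section is independent of the previous ones. We write $G(z)=f(|z|^2)z$,
and $DG$ for its real differential.

\subsection{Profiles}
By \cite{Ca2}, the equation $\d_t\eik+\frac12|\nabla\eik|^2+V=0$ with datum
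$\phi_0$ has a smooth solution on a fixed time interval, whose space
derivatives of order at least two are bounded. Now let $X_t$ be the flow of
$\nabla\eik$. Then $\nabla X_t-{\rm Id}$ and all its space derivatives are
$\O(t)$. The function $Ae^{i\eik/h}$ solves \eqref{eq:nls} if and only if
\begin{equation}\label{eq:Afoc}
ih\Big(\d_t+\nabla\eik\cdot\nabla+\frac12\Delta\eik\Big)A
+\frac{h^2}2\Delta A-G(A)=0.
\end{equation}

Let $\gamma=-\rho_0f'(\rho_0)$. Since $\rho_0$ takes the value $y_0$, there is
$x_0$ with $\kappa:=\gamma(x_0)>0$. Fix $k\in\R^n$ with $|k|^2=2\kappa$, and a
closed ball $\mathbb B$ centered at $x_0$ on which
$\frac34\kappa\le\gamma\le\frac32\kappa$. Note that $a_0$ does not vanish on
$\mathbb B$. For $y\in\mathbb B$, set
\begin{equation*}
\lambda(y)=\sqrt{\kappa(2\gamma(y)-\kappa)}\ge\frac\kappa2\ ;\quad
S=\frac{6N}\kappa|\ln h|\ ;\quad\mu(s,y)=e^{-\lambda(y)(S-s)}.
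\end{equation*}
We work for $0\le s\le S$, and take $t^h=hS$. Observe that $\mu\le1$ and
$\int_0^S\mu\,ds\le2/\kappa$.

For $U=U(s,y,\theta)$, with $\theta\in\T=\R/2\pi\mathbb Z$, the substitution
\begin{equation}\label{eq:subst}
A(t,X_t(y))=U\Big(\frac th,y,\frac{k\cdot y}h\Big)
\end{equation}
turns the left hand side of \eqref{eq:Afoc} into
\begin{equation*}
\mathcal N(U)=i\d_sU+\kappa\d_\theta^2U-G(U)+h\mathcal RU.
\end{equation*}
Here $\mathcal R$ is a linear differential operator of order two in
$(y,\theta)$. Its coefficients do not depend on $\theta$, and are $\O(1+s)$
together with all their derivatives in $y$.

We use two classes of families $Z$, indexed by $h$ and smooth in $(y,\theta)$.
\begin{itemize}
\item $Z\in\mathcal B_j$ if $Z$ is independent of $\theta$, and
$\|Z(s)\|_{H^\ell(\R^n)}\le C_\ell h^jS^{C_\ell}$ for all $\ell$.
\item $Z\in\mathcal P_j$ if $Z$ vanishes for $y\notin\mathbb B$, and
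$|\d_{y,\theta}^\alpha Z|\le C_\alpha h^jS^{C_\alpha}\mu$ for all $\alpha$.
\end{itemize}
Both are stable under $\mathcal R$. They are also stable under multiplication
by functions whose derivatives of all orders are bounded by powers of $S$,
provided in the first case that these do not depend on $\theta$.

\subsection{The leading term}
Let $U_0=a_0e^{-isf(\rho_0)}\in\mathcal B_0$. The function $U=U_0(1+w)$ solves
$i\d_sU+\kappa\d_\theta^2U=G(U)$ provided that
\begin{equation}\label{eq:w}
i\d_sw+\kappa\d_\theta^2w=\big(f(\rho_0|1+w|^2)-f(\rho_0)\big)(1+w).
\end{equation}
In this equation on $\T$, $y$ is a parameter. Fix a nonzero real-valued
$\chi\in C^\infty$, compactly supported in the interior of $\mathbb B$. For
$\eta>0$, prescribe
\begin{equation*}
w_{\mid s=0}=\eta\,\mu(0,y)\,w_*(y,\theta),\quad\text{where }
w_*=\chi(y)\Big(1+i\frac{\lambda(y)}\kappa\Big)\cos\theta.
\end{equation*}
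Thus $w=0$ for $y\notin\operatorname{supp}\chi$.

\begin{lem}\label{lem:w}
There are $\eta_0,C,C_\ell>0$, independent of $N$ and $h$, such that for
$\eta\le\eta_0$, $w$ exists on $[0,S]$ and satisfies, for $y\in\mathbb B$,
\begin{equation}\label{eq:west}
\|w-\eta\mu w_*\|_{H^1(\T)}\le C\eta^2\mu^2\quad;\quad
\|w\|_{H^\ell(\T)}\le C_\ell\,\mu\quad\forall\ell\ge1.
\end{equation}
Moreover $w\in\mathcal P_0$. The linearization of \eqref{eq:w} at $w$, with
zero datum and a source in $\mathcal P_j$, has its solution in $\mathcal P_j$.
\end{lem}

\begin{proof}
Write \eqref{eq:w} as $\d_sw=\mathcal L_yw+Q(y,w)$, where $Q$ is smooth and
vanishes to second order at $w=0$. On the $\nu$-th Fourier coefficient
$(c_1,c_2)$ of $(\RE w,\IM w)$, the operator $\mathcal L_y$ acts by the matrix
\begin{equation*}
\begin{pmatrix}0&\kappa\nu^2\\2\gamma-\kappa\nu^2&0\end{pmatrix}.
\end{equation*}
It is nilpotent for $\nu=0$. For $|\nu|=1$ its eigenvalues are $\pm\lambda$,
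and $\mathcal L_yw_*=\lambda w_*$. For $|\nu|\ge2$, the flow preserves
$(\kappa\nu^2-2\gamma)|c_1|^2+\kappa\nu^2|c_2|^2$, and
$\kappa\nu^2/4\le\kappa\nu^2-2\gamma\le\kappa\nu^2$. Therefore
\begin{equation*}
\|e^{s\mathcal L_y}\|_{H^\ell(\T)\to H^\ell(\T)}\le Ce^{\lambda(y)s},
\qquad s\ge0,\ y\in\mathbb B.
\end{equation*}

Let $C'=\sup_y\|w_*\|_{H^1(\T)}$. As long as $\|w\|_{H^1}\le2C'\eta\mu$,
Duhamel's formula gives
\begin{equation*}
\|w-\eta\mu w_*\|_{H^1}\le C\eta^2\int_0^se^{\lambda(s-s')}\mu(s',y)^2\,ds'
\le\frac{C\eta^2}\lambda\mu(s,y)^2.
\end{equation*}
For small $\eta$, a continuity argument proves existence on $[0,S]$ and the
first estimate. The tame estimate then gives
$\|Q(y,w)\|_{H^\ell}\le C_\ell\|w\|_{L^\infty}\|w\|_{H^\ell}
\le C'_\ell\,\mu\|w\|_{H^\ell}$. As $\int_0^S\mu\le2/\kappa$, Gronwall's lemma
applied to $\|w\|_{H^\ell}/\mu$ proves the second estimate.

Consequently, $D_wQ(y,w)$ has norm $\O(\mu)$ on $H^\ell(\T)$. If
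$\d_sz=\mathcal L_yz+D_wQ(y,w)z+g$, the same argument yields, for each $y$,
\begin{equation}\label{eq:linest}
\sup_{[0,S]}\frac{\|z\|_{H^\ell}}\mu\le C_\ell\Big(
\frac{\|z(0)\|_{H^\ell}}{\mu(0,y)}
+S\sup_{[0,S]}\frac{\|g\|_{H^\ell}}\mu\Big).
\end{equation}
The function $w$ is smooth in the parameter $y$, and for $|\alpha|\ge1$,
$z=\d_y^\alpha w$ solves such an equation. Its datum is
$\O(S^{|\alpha|}\mu(0,y))$. Since $\kappa$ is constant, $g$ is a sum of smooth
functions of $(y,w)$ multiplied by one or more factors $\d_y^{\alpha'}w$, or
their conjugates, with $0\le|\alpha'|<|\alpha|$. By induction on $|\alpha|$,
\eqref{eq:linest} gives $w\in\mathcal P_0$. The last assertion follows by the
same induction, applied to the linearized equation.
\end{proof}

\subsection{Correctors}
Set $W_0=U_0w\in\mathcal P_0$.

\begin{lem}\label{lem:corr}
For every $M\ge1$, there exist $U\in U_0+\mathcal B_1$ and
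$W\in W_0+\mathcal P_1$, equal to $U_0$ and $W_0$ at $s=0$, such that
\begin{equation*}
\mathcal N(U)\in\mathcal B_M\quad;\quad
\mathcal N(U+W)-\mathcal N(U)\in\mathcal P_M.
\end{equation*}
\end{lem}

\begin{proof}
We have $\mathcal N(U_0)=h\mathcal RU_0\in\mathcal B_1$. Suppose that
$U\in U_0+\mathcal B_1$ and $\mathcal N(U)\in\mathcal B_j$, with $j\ge1$.
Solve
\begin{equation*}
i\d_sZ-DG(U_0)Z=-\mathcal N(U)\quad;\quad Z_{\mid s=0}=0.
\end{equation*}
For $z=e^{isf(\rho_0)}Z$, the homogeneous equation reads
$\d_sz=-2if'(\rho_0)a_0\RE(\overline{a_0}z)$. Its generator has square zero,
so its propagator is affine in $s$, and $Z\in\mathcal B_j$. Then
\begin{equation*}
\mathcal N(U+Z)=h\mathcal RZ
-\int_0^1\big(DG(U+\tau Z)-DG(U_0)\big)Z\,d\tau\in\mathcal B_{j+1}.
\end{equation*}
After finitely many steps we obtain $U$, which we now fix.

Let $\mathcal M(W)=\mathcal N(U+W)-\mathcal N(U)$. By \eqref{eq:w},
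\begin{equation*}
\mathcal M(W_0)=h\mathcal RW_0
-\int_0^1\big(DG(U+\tau W_0)-DG(U_0+\tau W_0)\big)W_0\,d\tau\in\mathcal P_1.
\end{equation*}
Suppose that $W\in W_0+\mathcal P_1$ and $\mathcal M(W)\in\mathcal P_j$, with
$j\ge1$. Solve
\begin{equation*}
i\d_sZ+\kappa\d_\theta^2Z-DG(U_0+W_0)Z=-\mathcal M(W)\quad;\quad
Z_{\mid s=0}=0.
\end{equation*}
On $\mathbb B$, $Z/U_0$ solves the linearization of \eqref{eq:w} with a source
in $\mathcal P_j$. So $Z\in\mathcal P_j$ by Lemma~\ref{lem:w}, and
\begin{equation*}
\mathcal M(W+Z)=h\mathcal RZ
-\int_0^1\big(DG(U+W+\tau Z)-DG(U_0+W_0)\big)Z\,d\tau
\end{equation*}
belongs to $\mathcal P_{j+1}$. We iterate until $j=M$.
\end{proof}

\subsection{Back to the exact solutions}
Define
\begin{equation*}
\ta(x)=a_0(x)\Big(1+\eta\,e^{-\lambda(x)S}\,w_*\Big(x,\frac{k\cdot x}h\Big)\Big).
\end{equation*}
Since $e^{-\lambda S}\le h^{3N}$, we have $\|\ta-a_0\|_{H^N}=\O(h^{2N})$,
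which is at most $h^N$ for small $h$.

Fix an integer $\ell>n/2$, and let
$\|\varphi\|_h^2=\sum_{|\alpha|\le\ell}\|(h\d)^\alpha\varphi\|_{L^2}^2$. Then
$\|\varphi\|_{L^\infty}\le Ch^{-n/2}\|\varphi\|_h$. Let $A_{\rm app}$ be given
by \eqref{eq:subst}, with the profile $U$ or $U+W$ of Lemma~\ref{lem:corr}. Its
initial value is $a_0$ or $\ta$, respectively. It solves \eqref{eq:Afoc} up to
an error $\O(h^{M-1})$ for the norm $\|\cdot\|_h$. By \eqref{eq:west}, for
$|\alpha|\le\ell$ and $h$ small, $(h\d)^\alpha A_{\rm app}$ is bounded by a
constant \emph{independent of $M$}.

Let $A$ be the local $H^\ell$ solution of \eqref{eq:Afoc} with the same datum,
and $Z=A-A_{\rm app}$. The operator
$\nabla\eik\cdot\nabla+\frac12\Delta\eik-\frac{ih}2\Delta$ is skew-symmetric,
and its commutators with $(h\d)^\alpha$, $|\alpha|\le\ell$, are controlled by
$\|\cdot\|_h$. As long as $\|Z\|_{L^\infty}\le1$, Moser's inequality in the
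variable $x/h$ bounds $\|G(A)-G(A_{\rm app})\|_h$ by a multiple of $\|Z\|_h$.
Thus
\begin{equation*}
h\frac d{dt}\|Z\|_h\le C_0\|Z\|_h+\O(h^{M-1}),
\end{equation*}
with $C_0$ independent of $M$. For $t\le hS$, we get
\begin{equation*}
\|Z\|_h=\O\big(h^{M-1}e^{C_0S}\big)=\O\big(h^{M-1-6NC_0/\kappa}\big).
\end{equation*}
Choose $M\ge6NC_0/\kappa+n/2+2$. By continuity, $A$ exists on $[0,t^h]$, and
$Z=\O(h)$ in $L^2\cap L^\infty$. In particular, $u^h$ and $v^h$ are uniformly
bounded.

The elements of $\mathcal B_1$ and $\mathcal P_1$ contribute $o(1)$ in $L^2$,
and $\det\nabla X_{t^h}\to1$ uniformly. Hence
\begin{equation*}
\big\|\,|v^h(t^h)|-|u^h(t^h)|\,\big\|_{L^2}
=\Big\|a_0(y)\Big(\Big|1+w\Big(S,y,\frac{k\cdot y}h\Big)\Big|-1\Big)
\Big\|_{L^2_y}+o(1).
\end{equation*}
At $s=S$ we have $\mu=1$, so \eqref{eq:west} gives
$|1+w|-1=\eta\chi\cos\theta+\O(\eta^2)$. By the Riemann--Lebesgue lemma, the
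lower limit of the above norm is at least
\begin{equation*}
\frac\eta{\sqrt2}\|a_0\chi\|_{L^2}-C\eta^2.
\end{equation*}
This is positive for a small $\eta$ independent of $N$, which proves
Theorem~\ref{theo:foc} with $C_*=6/\kappa$.

\appendix
\section{Weak solutions}\label{sec:cauchy}

We recall a classical construction (compare \cite{GV,AC2}), for fixed $h$. The
linear propagator associated with $-\frac{h^2}2\Delta+V$ is unitary on $L^2$
and strongly continuous on $\Sigma$. The map $G_\Lambda(z)=f_\Lambda(|z|^2)z$
is $C^1$ with a bounded differential. So it is Lipschitz on $L^2$, and
$\|G_\Lambda(w)\|_\Sigma\le C_\Lambda\|w\|_\Sigma$. For a datum $w_0\in\Sigma$,
Picard iteration gives a global solution $w\in C(\R;\Sigma)$, which is unique
in $C(\R;L^2)$.

Since $G_\Lambda(w)$ takes its values in $\Sigma$, the usual computations are
justified by regularization. Let $F_\Lambda,P_\Lambda$ be associated with
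$f_\Lambda$. The mass and the energy
\begin{equation*}
E=\int\Big(\frac{h^2}2|\nabla w|^2+V|w|^2+F_\Lambda(|w|^2)\Big)dx
\end{equation*}
are conserved, and $\mathcal J=h\IM(\overline w\nabla w)$ satisfies
\begin{equation}\label{eq:local}
\begin{gathered}
\d_t|w|^2+\DIV\mathcal J=0,\\
\d_t\mathcal J+h^2\DIV\RE(\nabla w\otimes\nabla\overline w)
+\nabla P_\Lambda(|w|^2)+|w|^2\nabla V=\frac{h^2}4\nabla\Delta|w|^2.
\end{gathered}
\end{equation}

Suppose that $F(|w_0|^2)\in L^1$. This holds for the data \eqref{eq:data} and
small $h$, by (H2) and \eqref{eq:P2}. We have $|V|\le C(1+|x|^2)$ and
$\frac d{dt}\|xw\|_{L^2}\le h\|\nabla w\|_{L^2}$. So the conservation laws
bound $\|w\|_\Sigma$ and $\int F_\Lambda(|w|^2)$ on $[0,T]$, uniformly in
$\Lambda$. By \eqref{eq:doubling},
$|w|\,|G_\Lambda(w)|\le CF_\Lambda(|w|^2)$. Hence $G_\Lambda(w)$ is bounded in
$L^\infty([0,T];L^1+L^2)$, and locally equi-integrable. As $\Sigma$ embeds
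compactly into $L^2$, a subsequence converges in $C([0,T];L^2)$ as
$\Lambda\to\infty$, and its limit solves \eqref{eq:nls}. Finally, a bounded
solution of \eqref{eq:nls} in $C([0,T];L^2)$ solves the truncated equations for
large $\Lambda$, so it is the only such limit.

\section{Regular solutions of the Euler system}\label{sec:euler}

We justify Remark~\ref{rem:H2}, by combining the change of unknown of
\cite{MUK} with the decomposition of the phase used in \cite{Ca2}. In case (a),
let $(\nu,g,\alpha_0)=(1,f,a_0)$. In case (b), let $\nu=\sigma$ and $g(y)=y$.
With $\eik$ as in Section~\ref{sec:foc} and $\mathbf v=\nabla\eik+z$, consider
\begin{align*}
\d_t\alpha+\mathbf v\cdot\nabla\alpha+\frac\nu2\alpha\DIV\mathbf v&=0
\quad;\quad\alpha_{\mid t=0}=\alpha_0,\\
\d_tz+\mathbf v\cdot\nabla z+(\nabla^2\eik)z+\nabla g(|\alpha|^2)&=0
\quad;\quad z_{\mid t=0}=0.
\end{align*}
Composing with the flow of $\nabla\eik$ removes the unbounded coefficient
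$\nabla\eik$. The result is a quasilinear hyperbolic system for
$(\RE\alpha,\IM\alpha,z)$, with the positive symmetrizer
$\operatorname{diag}\big(I_2,\frac\nu{4g'(|\alpha|^2)}I_n\big)$. For bounded
values of the unknown, its coefficients are smooth and bounded with all their
space derivatives. Such a system has a local solution in
$C([0,T];H^\ell)\cap C^1([0,T];H^{\ell-1})$ for data in $H^\ell$,
$\ell>n/2+1$ \cite{Ka}.

Set $\rho=|\alpha|^{2/\nu}$. Then $f(\rho)=g(|\alpha|^2)$, and
\begin{equation*}
\d_t\rho+\DIV(\rho\mathbf v)=0\quad;\quad
\d_t\mathbf v+\mathbf v\cdot\nabla\mathbf v=-\nabla\big(V+f(\rho)\big).
\end{equation*}
So $\mathbf v$ remains irrotational, and $\mathbf v=\nabla\phi$ with
$\phi=\phi_0-\int_0^t\big(\frac12|\mathbf v|^2+V+f(\rho)\big)$. As
$\ell>n/2+2$, the Sobolev embedding gives the regularity and the decay required
in (H2). In both cases $f'(\rho)|\nabla\rho|^2/\rho\le C|\nabla\alpha|^2$ on
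$\Omega$, which yields \eqref{eq:vac}.

\end{document}
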